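# Tight Stochastic Convergence Rates for D-Adaptation and Prodigy

Claude

*Autonomous unpublished manuscript*

**Abstract.** D-Adaptation and Prodigy set their step size from a running estimate of the distance to a solution. They are used with stochastic gradients, but their existing guarantees require exact ones. We prove that the unmodified gradient descent forms of both methods converge on every convex problem with a minimizer and bounded stochastic subgradients. We also determine the rate: at a fixed high confidence level, the worst-case error after $T$ steps is $T^{-1/2+\Theta(1/\log\log T)}$. The upper bound is dimension-free, and the lower bound holds in the plane. If the set of minimizers is bounded, the distance estimate stays bounded and the rate improves to $O(\log T/\sqrt T)$. On our lower bound instance, the related DoG step size has no polynomial rate.

## 1 Introduction

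Choosing a step size is a main practical cost of solving
$$\min_{x\in\mathbb R^N} f(x):=\mathbb E_{\xi}[f(x;\xi)]. \tag{P}$$
For convex $f$ with stochastic subgradients bounded by $G$, tuned SGD has error $O(GD/\sqrt T)$. The tuning requires the distance $D$ from the initial point to a minimizer.

D-Adaptation (Defazio & Mishchenko, 2023) and its successor Prodigy (Mishchenko & Defazio, 2024) replace $D$ by a nondecreasing estimate $d_k$ computed from the trajectory. Both are widely used in stochastic training. Their analysis rests on the inequality $d_k\le D$, which holds for exact subgradients. With noise it fails, and an overestimate is never corrected. A larger estimate also amplifies later noise, which can raise the estimate again. Defazio & Mishchenko (2023) leave the stochastic case open, and to our knowledge even convergence has not been established for either method.

We settle this question for the gradient descent forms of the two methods. Our contributions are the following.

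1. We prove a high probability rate of $T^{-1/2+O(1/\log\log T)}$, without projections or extra damping (Theorem 4.1).
2. When the minimizers form a bounded set, we bound $d_k$ uniformly in time and recover the $O(\log T/\sqrt T)$ rate known for exact subgradients (Theorem 4.2).
3. We construct a two-dimensional instance on which
   - (a) both methods have error $T^{-1/2+\Omega(1/\log\log T)}$, so the first result is tight (Theorem 5.1);
   - (b) DoG (Ivgi et al., 2023) has error at least $e^{-O(\sqrt{\log T})}$ (Theorem 5.2).

Section 2 reviews earlier work and Section 3 fixes the setting. Sections 4 and 5 present the upper and lower bounds. Complete proofs are in the appendices.

## 2 Related Work

**Parameter-free stochastic optimization.** Coin betting (Orabona & Pál, 2016) and step size bisection (Carmon & Hinder, 2022) adapt to an unknown $D$ at a logarithmic or doubly logarithmic cost. These are different algorithms, and their analyses do not cover the estimate studied here. Our lower bound shows that D-Adaptation and Prodigy cannot match them in the worst case. Our upper bound shows that the loss is subpolynomial.

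**Distance estimates.** For exact subgradients, the gradient descent forms of D-Adaptation and Prodigy converge at rate $O(\log T/\sqrt T)$. Prodigy reduces the dependence on the initial estimate from $\log(D/d_0)$ to its square root. DoG instead uses the largest distance travelled, and its stochastic guarantee is conditional on bounded iterates. Ivgi et al. (2023) obtain an unconditional guarantee for a variant with smaller steps. They also give a deterministic example in dimension $T$ on which the DoG iterates grow like $\sqrt T$. Theorem 5.2 bounds the optimization error itself from below, in dimension two.

**High probability results.** An AdaGrad step size depends on the gradient that it multiplies. Li & Orabona (2020) avoid this dependence by delaying the step size. Kavis et al. (2022) compare the actual step size with the delayed one and telescope the difference. They also first state their error bound in terms of a running maximum, and then control that maximum with high probability. We use both devices. Here the telescoped bias is as large as the growth that we must exclude, so we also need a change of measure.

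**Square-root boundaries.** The exit time of a simple random walk from $[-c\sqrt n,c\sqrt n]$ has finite mean exactly when $c<1$ (Blackwell & Freedman, 1964). At $c=1$ its tail has exponent one (Breiman, 1967). The distance estimate turns out to sit at this critical boundary. We prove the tail bounds that we need directly, since our increments are adaptive, vector-valued and biased.

## 3 Setup and preliminaries

Let $f:\mathbb R^N\to\mathbb R$ be convex, with a minimizer $x_*$ and minimum $f_*$. Given an initial point $x_0$ and an initial estimate $d_0>0$, fix any
$$D\ge\max\{\|x_0-x_*\|,d_0\},\qquad\text{and put}\qquad J=1+\log(D/d_0).$$
The algorithms do not know $D$.

**Assumptions on the oracle.** Let $\mathcal F_k$ be the history before $g_k$ is drawn, and write $\mathbb E_k=\mathbb E[\,\cdot\mid\mathcal F_k]$. We assume throughout that
$$\mathbb E_kg_k\in\partial f(x_k),\qquad \|g_k\|\le G\quad\text{almost surely}. \tag{1}$$

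**Notation.** The letters $c,C$ denote positive absolute constants that may change between occurrences. For $H\ge1$ and $\delta\in(0,1)$, let
$$\Lambda=\log(e/\delta),\qquad \Psi(H,\delta)=\frac{\log H+\Lambda}{\log(e+\Lambda^{-1}\log H)}.$$
We always have $\Psi\ge\Lambda\ge1$. For fixed $\delta$, $\Psi(T,\delta)\sim\log T/\log\log T$. More generally, $e^{C\Psi(T,\delta)}=T^{o(1)}$ whenever $\delta=T^{-o(1)}$.

## 4 Analysis of D-Adaptation and Prodigy

We treat both methods through one template.

> **Algorithm 1.** Input: $x_0$, $d_0>0$, $G$, $p\in\{1,2\}$. For $k=0,1,\dots$:
>
> 1. Draw $g_k$ at $x_k$.
> 2. $\eta_k=d_k\big(G^2+\sum_{i\le k}(d_i/d_k)^{2p-2}\|g_i\|^2\big)^{-1/2}$.
> 3. $x_{k+1}=x_k-\eta_kg_k$.
> 4. $d_{k+1}=\max\Big\{d_k,\ \dfrac{\sum_{i\le k}\eta_i\langle g_i,x_0-x_i\rangle}{\|x_{k+1}-x_0\|}\Big\}$, with $d_{k+1}=d_k$ if $x_{k+1}=x_0$.

For $p=1$ this is Algorithm 2 of Defazio & Mishchenko (2023). For $p=2$ it is Algorithm 1 of Mishchenko & Defazio (2024) with its default weights. We use the averages and index selection rules from those papers:
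$$\bar x_t=\frac{\sum_{k<t}\eta_kx_k}{\sum_{k<t}\eta_k},\qquad \hat t\in\arg\max_{1\le t\le T}\sum_{k<t}(d_k/d_t)^p .$$

Except in theorem statements, we translate and rescale so that $x_0=0$ and $G=1$. Define
$$V_k=1+\sum_{i<k}(d_i/d_k)^{2p-2}\|g_i\|^2,\qquad h_k=\frac{d_k}{\sqrt{V_k}},\qquad b_k=\frac{\|g_k\|^2}{V_k}\in[0,1].$$
The delayed step size $h_k$ is $\mathcal F_k$-measurable, and $\eta_k=h_k/\sqrt{1+b_k}$. We also use
$$s_k=\sum_{i<k}\log(1+b_i),\qquad Q_k=\sum_{i<k}\eta_i^2\|g_i\|^2,\qquad R_k=d_k+\sqrt{d_k^2+Q_k}.$$
We call $s_k$ the *clock*.

### 4.1 Technical lemmas

The first two lemmas hold on every trajectory.

**Lemma 4.1.** For all $m\le k$ and all $t$:

- (a) $1\le V_k\le k+1$ and $d_k^2V_k\ge d_m^2V_me^{s_k-s_m}$.
- (b) $h_k-\eta_k\le \dfrac{d_k^2}{d_m\sqrt{V_m}}\big(e^{-(s_k-s_m)/2}-e^{-(s_{k+1}-s_m)/2}\big)$, and $\sum_{k<t}(h_k-\eta_k)\le4d_t$.
- (c) $Q_{k+1}-Q_k\le d_k^2(s_{k+1}-s_k)$ and $Q_t\le d_t^2\log(1+t)$.
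- (d) $\eta_k\ge d_k/\sqrt{k+2}$ and $\eta_k\ge\eta_m/\sqrt{1+k-m}$.

**Lemma 4.2.** We have $\|x_k\|\le R_k$, with equality whenever $d_k>d_{k-1}$. Moreover, $d_{k+1}\le2d_k$.

The third is a standard concentration bound.

**Lemma 4.3.** Let $X_k$ be $\mathcal F_{k+1}$-measurable with $|X_k|\le1/2$. With probability at least $1-\delta$, for all $t$,
$$\sum_{k<t}\mathbb E_kX_k\le\sum_{k<t}(X_k+X_k^2)+\log(1/\delta).$$

### 4.2 Overview of the analysis

Put $Y_k=\langle g_k,x_k-x_*\rangle$, so that $\mathbb E_kY_k\ge f(x_k)-f_*\ge0$. Expanding squares gives
$$W_k:=-\sum_{i<k}\eta_iY_i=\frac{\|x_k-x_*\|^2-\|x_*\|^2-Q_k}{2}=\frac{\|x_k\|^2-Q_k}{2}-\langle x_k,x_*\rangle. \tag{2}$$
By Lemma 4.2,
$$(d_k-D)R_k\le W_k\le(d_k+D)R_k\qquad\text{whenever }d_k>d_{k-1}. \tag{3}$$
For exact subgradients $W_k\le0$, and (3) gives the known bound $d_k\le D$.

With noise, $W_k$ can be positive. We therefore divide the run into epochs. For $j\ge1$, let
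$$\sigma_j=\inf\{k:d_k\ge4^jD\},\qquad \tau_j=s_{\sigma_{j+1}}-s_{\sigma_j},$$
with $\tau_j=\infty$ if $\sigma_{j+1}=\infty$. The proof has three steps.

1. Bound the error in terms of the random value $d_t$.
2. Show that each epoch lasts more than $K$ clock units with probability at least $c/K$.
3. Deduce that $n$ epochs need about $n\log n$ clock units. Only $\log T+O(n)$ units are available, so $n=O(\log T/\log\log T)$.

### 4.3 High probability convergence under a stochastic oracle

**Proposition 4.1.** With probability at least $1-\delta/2$, for all $t\le T$,
$$\sum_{k<t}\eta_k(f(x_k)-f_*)\le C\,d_t(D+d_t)\log(eT)\big(\Lambda+\log\log(ed_t/d_0)\big).$$

The next proposition is the central estimate. Its exponent matters: an integrable tail would only bound $d_T$ by a fixed power of $T$.

**Proposition 4.2.** There is an absolute $c_0\in(0,1)$ such that, for all $j\ge1$ and $K\ge1$,
$$\mathbb P(\tau_j>K\mid\mathcal F_{\sigma_j})\ge c_0/K\qquad\text{on }\{\sigma_j<\infty\}.$$

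*Proof sketch.* By (3), ending an epoch requires a suitably normalized $W_k$ to gain one unit. Within $K$ clock units, either its possible loss or its variance is $O(K)$. A supermartingale with either property fails to make the gain with probability $\Omega(1/K)$.

The correlation between $\eta_k$ and $g_k$ prevents $W_k$ from being a supermartingale. Reweighting the law of $g_k$ in proportion to $1/\eta_k$ removes this bias exactly. We reweight only during the first 14 clock units of the epoch, which keeps the likelihood ratio bounded. The remaining bias telescopes to less than half a unit. ∎

**Proposition 4.3.** With probability at least $1-\delta/2$, we have $d_T\le De^{C\Psi(T,\delta)}$.

Combining Propositions 4.1 and 4.3 gives our main result.

**Theorem 4.1.** Run Algorithm 1 under (1). For every $T\ge1$ and $\delta\in(0,1)$, with probability at least $1-\delta$,
$$f(\bar x_{\hat t})-f_*\le\frac{GD\,J^{1/p}\log(eJ)}{\sqrt T}\,e^{C\Psi(T,\delta)},\qquad f(\bar x_T)-f_*\le\frac{GD^2\log(eJ)}{d_0\sqrt T}\,e^{C\Psi(T,\delta)}.$$
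Moreover, almost surely, $f(\bar x_T)-f_*\le GD\,T^{-1/2+C/\log\log T}$ for all sufficiently large $T$.

**Remark 1.** The factor $J^{1/p}$ shows that Prodigy's improved dependence on $d_0$ survives noise, up to $\log(eJ)$.

### 4.4 Uniform stability under a growth condition

Suppose that, for some $\mu\in(0,G]$,
$$f(x)-f_*\ge\mu\|x-x_*\|\qquad\text{whenever }\|x-x_*\|\ge D. \tag{4}$$
This holds for some $D$ and $\mu$ whenever the set of minimizers is bounded. Indeed, take $D$ so large that this set lies in the open ball of radius $D$ about $x_*$. Then $f-f_*$ has a positive minimum on the boundary sphere, and convexity gives (4).

**Theorem 4.2.** Run Algorithm 1 under (1) and (4). For every $T\ge1$ and $\delta\in(0,1)$, with probability at least $1-\delta$,
$$\sup_{k\ge0}d_k\le De^{C\Psi(G/\mu,\delta)},\qquad f(\bar x_{\hat t})-f_*\le\frac{GD\,J^{1/p}\log(eJ)\log(eT)}{\sqrt T}\,e^{C\Psi(G/\mu,\delta)}.$$
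In particular, $\sup_kd_k<\infty$ almost surely.

*Proof sketch.* A cubic potential shows that epoch $j$ ever ends with probability at most $C/(\mu\sqrt{V_{\sigma_j}})$. Hence only $O(\log(1/(\mu\delta))+n)$ clock units are available to $n$ epochs, whatever the horizon. ∎

## 5 Lower bounds

Given $T$, put $\varepsilon=1/\log T$. On $\mathbb R^2$, let
$$f(u,z)=\varepsilon\max\{z,-4z\},\qquad x_0=(0,1),\qquad g_k=\begin{cases}(\xi_k/2,\ \varepsilon),&z_k\ge0,\\(\xi_k/2,\,-4\varepsilon),&z_k<0,\end{cases} \tag{5}$$
where $x_k=(u_k,z_k)$ and the $\xi_k$ are independent uniform signs. This is (P) with the convex losses $f(u,z)+\xi u/2$. For large $T$ it satisfies our assumptions with $G=D=d_0=1$. Noise in $u$ inflates the step size, and the asymmetric kink in $z$ turns large steps into error that averaging does not cancel.

**Theorem 5.1.** Let $T$ be sufficiently large, and run Algorithm 1 on (5) with $G=d_0=1$ and either value of $p$. With probability at least $3/4$, we have $\hat t\ge\sqrt T$ and
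$$f(\bar x_t)-f_*\ge T^{-1/2+c/\log\log T}\qquad\text{for all }\sqrt T\le t\le T.$$

Thus, for each fixed $\delta<3/4$, the dependence on $T$ in Theorem 4.1 is tight up to the constant $C$. In particular, no bound of the form $\operatorname{polylog}(T)/\sqrt T$ holds over the whole class.

**A comparison with DoG.** With initial movement one, DoG uses
$$r_k=\max\Big\{1,\max_{i\le k}\|x_i-x_0\|\Big\},\qquad \eta_k=\frac{r_k}{\sqrt{\sum_{i\le k}\|g_i\|^2}},\qquad \tilde x_t=\frac{\sum_{k<t}r_kx_k}{\sum_{k<t}r_k}.$$
Its analysis selects an index $t\le T$ maximizing $\sum_{k<t}r_k/r_t$.

**Theorem 5.2.** Let $T$ be sufficiently large, and run DoG on (5). With probability at least $3/4$, the selected index is at least $T^{1/3}$ and
$$f(\tilde x_t)-f_*\ge e^{-C\sqrt{\log T}}\qquad\text{for all }T^{1/3}\le t\le T.$$

DoG raises its estimate at every new record distance. By Lemma 4.2, Algorithm 1 does so only when the distance also exceeds $\sqrt{Q_k}$, the typical displacement under pure noise. This requirement accounts for the gap between Theorems 4.1 and 5.2.

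## 6 Conclusions

The gradient descent forms of D-Adaptation and Prodigy converge under gradient noise at the worst-case rate $T^{-1/2+\Theta(1/\log\log T)}$. The rate improves to $O(\log T/\sqrt T)$ when the minimizers form a bounded set.

As in the deterministic theory, the step size uses a bound $G$ on the gradients. Our absolute constants are large and unoptimized, and we do not claim that the dependence on $\delta$ is tight. The dual averaging, momentum and Adam variants are not covered.

## A Proofs of the upper bounds

### A.1 Proofs of the technical lemmas in Section 4.1

**Proof of Lemma 4.1.** (a) The first claim is immediate. For the second, iterate
$$V_{k+1}=1+(d_k/d_{k+1})^{2p-2}(V_k-1+\|g_k\|^2)\ge(d_k/d_{k+1})^2V_k(1+b_k).$$

(b) Write $h_k-\eta_k=h_k(1-e^{-(s_{k+1}-s_k)/2})$ and bound $h_k$ by (a). For the sum, group the indices $k<t$ according to $d_k\in(a/2,a]$, where $a=d_t,d_t/2,\dots$. Each group is an interval. Taking $m$ to be its first index, its contribution telescopes to at most $2a$.

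(c) The first claim follows from $\eta_k^2\|g_k\|^2=d_k^2b_k/(1+b_k)\le d_k^2\log(1+b_k)$. For the second, let $k<t$, $\alpha_k=(d_k/d_t)^{2p-2}$ and $A_k=\sum_{i\le k}\alpha_i\|g_i\|^2$. Since $d_k^2/d_t^2\le\alpha_k\le1$,
$$\eta_k^2\|g_k\|^2=\frac{d_k^2\alpha_k\|g_k\|^2}{\alpha_k+A_k}\le d_t^2\,\frac{A_k-A_{k-1}}{1+A_k}\le d_t^2\log\frac{1+A_k}{1+A_{k-1}}.$$
Sum over $k<t$ and use $A_{t-1}\le t$.

(d) The quantity $d_k^2/\eta_k^2=V_k+\|g_k\|^2$ lies in $[1,k+2]$ and increases by at most one per step. Also, $d_k$ is nondecreasing. ∎

**Proof of Lemma 4.2.** The numerator in the update of $d_k$ equals $(\|x_k\|^2-Q_k)/2$. Hence $\|x_k\|^2-Q_k\le2d_k\|x_k\|$, with equality and $x_k\ne0$ if $d_k>d_{k-1}$. Solving the quadratic gives the first claim. If $d_{k+1}>d_k$, then $\eta_k\|g_k\|\le d_k$ gives
$$R_k+(d_{k+1}-d_k)\le R_{k+1}=\|x_{k+1}\|\le R_k+d_k.\qquad∎$$

In particular, all quantities are bounded at each fixed time.

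**Proof of Lemma 4.3.** For $|x|\le1/2$ we have $e^{-x-x^2}\le1-x$. Thus $\mathbb E_ke^{-X_k-X_k^2}\le e^{-\mathbb E_kX_k}$, and $\exp\sum_{k<t}(\mathbb E_kX_k-X_k-X_k^2)$ is a nonnegative supermartingale. Apply Ville's inequality. ∎

### A.2 Proofs in Section 4.3

**Proof of Proposition 4.1.** Put $L=\log(eT)$. For $k\le T$, Lemmas 4.1(c) and 4.2 give
$$R_k\le3d_k\sqrt L,\qquad \|x_k-x_*\|\le3(D+d_k)\sqrt L.$$
As in Kavis et al. (2022), we pass to the delayed step size and telescope the difference. By (2) and Lemma 4.1(b),
$$\sum_{k<t}h_kY_k\le DR_t+\frac{Q_t}2+12d_t(D+d_t)\sqrt L\le16d_t(D+d_t)L.$$
Since $h_k^2\le2\eta_k^2$, we also have $\sum_{k<t}h_k^2Y_k^2\le18d_t^2(D+d_t)^2L^2$.

For each $i\ge0$, set $a=2^id_0$ and
$$X_k=\frac{h_kY_k\,\mathbf 1\{d_k\le a,\ k<T\}}{6a(D+a)L}.$$
Then $|X_k|\le1/2$. Apply Lemma 4.3 with failure probability $\delta_i=\delta/(2(i+1)(i+2))$, and note that $\sum_i\delta_i=\delta/2$. On the resulting event, given $t\le T$, choose $i$ with $d_t\le a<2d_t$. We obtain
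$$\sum_{k<t}h_k\mathbb E_kY_k\le16d_t(D+d_t)L+6a(D+a)L\big(\tfrac12+\log(1/\delta_i)\big).$$
The claim follows from $\eta_k(f(x_k)-f_*)\le h_k\mathbb E_kY_k$ and $i\le1+\log_2(d_t/d_0)$. ∎

**Proof of Proposition 4.2.** Work conditionally on $\mathcal F_{\sigma_j}$, on the event $\sigma_j<\infty$. Abbreviate
$$\sigma=\sigma_j,\quad\sigma'=\sigma_{j+1},\quad\ell=4^jD,\quad R=R_\sigma,\quad\rho=R/\ell,\quad v_k=s_k-s_\sigma.$$
We have $D\le\ell/4$. Lemma 4.2 gives $\ell\le d_\sigma<2\ell$ and $\|x_\sigma\|=R$, so $\rho\ge2$. For $\sigma\le k<\sigma'$ we have $d_k<4\ell$, and Lemma 4.1(b,c) yields
$$\|x_k-x_*\|\le D+2d_k+\sqrt{Q_k}\le6R+4\ell\sqrt{v_k}, \tag{6}$$
$$h_k-\eta_k\le16\ell\,V_\sigma^{-1/2}\big(e^{-v_k/2}-e^{-v_{k+1}/2}\big). \tag{7}$$

*Step 1: the stopped process.* Let $\theta\le\infty$ be the first $k\ge\sigma$ with $k=\sigma'$ or $v_k>K$. For $n\ge\sigma$, set
$$Z_n=\frac{W_{n\wedge\theta}-W_\sigma}{\ell R},\qquad A=\{\tau_j\le K\}.$$
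On $A$ we have $\theta=\sigma'<\infty$, and (3) gives
$$Z_\theta\ge\frac{(4\ell-D)R-(2\ell+D)R}{\ell R}\ge1. \tag{8}$$
The clock advances by less than one per step, so $Q_{n\wedge\theta}-Q_\sigma\le32\ell^2K$. By (2) and $\|x_\sigma-x_*\|\le9R/8$, on every trajectory,
$$Z_n\ge-\frac{\|x_\sigma-x_*\|^2+32\ell^2K}{2\ell R}\ge-\Big(\rho+\frac{16K}\rho\Big). \tag{9}$$
By (6), the sum of the squared increments of $Z$ is at most
$$32K(6+4\sqrt K/\rho)^2. \tag{10}$$

*Step 2: change of measure.* Call a step $k\in[\sigma,\theta)$ *early* if $v_k\le14$, and *late* otherwise. Both properties are $\mathcal F_k$-measurable. Let $w_k=h_k/\eta_k=e^{(v_{k+1}-v_k)/2}$ at early steps, and $w_k=1$ at all other steps.

Since $w_k\ge1$, the martingale $\prod_{k<n}w_k/\mathbb E_kw_k$ is bounded by $e^{(14+\log2)/2}\le e^8$. Its limit is the density of a probability measure $\tilde{\mathbb P}\le e^8\,\mathbb P$. For bounded $\mathcal F_{k+1}$-measurable $X$, we have $\tilde{\mathbb E}_kX=\mathbb E_k[w_kX]/\mathbb E_kw_k$.

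At an early step,
$$\tilde{\mathbb E}_k[-\eta_kY_k]=-h_k\mathbb E_kY_k/\mathbb E_kw_k\le0.$$
At a late step, the conditional law of $g_k$ is unchanged, so
$$\tilde{\mathbb E}_k[-\eta_kY_k]\le\tilde{\mathbb E}_k[(h_k-\eta_k)Y_k]\le\tilde{\mathbb E}_k\big[(h_k-\eta_k)\|x_k-x_*\|\big].$$
Let $B\ge0$ be the sum of the last expression over all late steps, divided by $\ell R$. The tower property, (6), (7) and Jensen's inequality give
$$\tilde{\mathbb E}B\le16\int_{14}^\infty(6+2\sqrt v)\frac{e^{-v/2}}2\,dv\le16e^{-7}(6+2\sqrt{16})<\frac12.$$

*Step 3: the probability of a long epoch.* Let $M_n$ be the martingale part of $Z_n$ under $\tilde{\mathbb P}$, so that $Z_n\le M_n+B$. Its second moments are bounded by (10). It therefore converges almost surely and in $L^2$ to some $M$ with $\tilde{\mathbb E}M=0$. By (8) and (9), $M+B\ge1$ on $A$, and $M+B\ge-(\rho+16K/\rho)$ almost surely. Put $\pi=\tilde{\mathbb P}(A^c)$.

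If $\rho\le K$, then $\rho+16K/\rho\le9K$. Hence
$$\tfrac12\ge\tilde{\mathbb E}[M+B]\ge1-\pi-9K\pi.$$
If $\rho>K$, then $\tilde{\mathbb E}M^2\le3200K$. Hence
$$1-\pi\le\tilde{\mathbb E}[(M+B)\mathbf 1_A]\le\tfrac12-\tilde{\mathbb E}[M\mathbf 1_{A^c}]\le\tfrac12+\sqrt{3200K\pi}.$$
In both cases $\pi\ge c/K$. Finally, $\mathbb P(A^c)\ge e^{-8}\pi$. ∎

**Proof of Proposition 4.3.** We show that, for every $H\ge1$ and $n=\lceil C\Psi(H,\delta)\rceil$,
$$\mathbb P\big(\sigma_{n+1}<\infty,\ V_{\sigma_{n+1}}\le(10^5H/\delta)^2\big)\le\delta/4. \tag{11}$$
Taking $H=T$ and using $V_k\le k+1$ then gives $\mathbb P(d_T\ge4^{n+1}D)\le\delta/4$, which suffices.

Put $c_1=c_0/e$. For $\lambda\in(0,1)$, Proposition 4.2 gives, on $\{\sigma_j<\infty\}$,
$$1-\mathbb E[e^{-\lambda\tau_j}\mid\mathcal F_{\sigma_j}]\ge\lambda\int_1^{1/\lambda}e^{-\lambda K}\frac{c_0}K\,dK\ge c_1\lambda\log(1/\lambda).$$
Successive conditioning yields
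$$\mathbb E\big[e^{-\lambda(\tau_1+\dots+\tau_n)}\mathbf 1\{\sigma_{n+1}<\infty\}\big]\le e^{-c_1n\lambda\log(1/\lambda)}.$$

Let $S=\log H$. On the event in (11), Lemma 4.1(a) gives
$$\tau_1+\dots+\tau_n\le\log V_{\sigma_{n+1}}+2\log(2\cdot4^n)\le24(S+\Lambda)+5n.$$
Choose $\lambda=\lambda_0\Lambda/(S+\Lambda)$ with $\lambda_0=e^{-10/c_1}$. Then $\log(1/\lambda)$ is at least $10/c_1$ and at least $\log(e+S/\Lambda)$. By Markov's inequality, the probability in (11) is at most
$$\exp\Big(24\lambda(S+\Lambda)-\frac{c_1}2n\lambda\log\frac1\lambda\Big)\le\exp\Big(\lambda_0\Lambda\Big(24-\frac{c_1n}{2\Psi(H,\delta)}\Big)\Big).$$
For a large enough absolute $C$, this is at most $e^{-2\Lambda}\le\delta/4$. ∎

**Proof of Theorem 4.1.** We bound the total weight by the pigeonhole argument of Ivgi et al. (2023, Lemma 3) and Mishchenko & Defazio (2024, Lemma 1).

The sets $\{k<T:2^id_0\le d_k<2^{i+1}d_0\}$ split the indices into at most $I=1+\log_2(d_T/d_0)$ intervals. One of them has at least $T/I$ elements. If $t-1$ is its last element, then $d_t\le2d_{t-1}\le4d_k$ throughout that interval. Therefore
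$$\Gamma:=\sum_{k<\hat t}(d_k/d_{\hat t})^p\ge\frac T{16I}.$$
For $p=1$, Lemma 4.1(d) gives $\sum_{k<\hat t}\eta_k\ge d_{\hat t}\Gamma/\sqrt{2T}$. For $p=2$ and $k<\hat t$, we have $\eta_k\ge d_k^2(2\sum_{i<\hat t}d_i^2)^{-1/2}$, so $\sum_{k<\hat t}\eta_k\ge d_{\hat t}\sqrt{\Gamma/2}$. In both cases the sum is at least $c\,d_{\hat t}\sqrt T/I^{1/p}$. Also, $\sum_{k<t}\eta_k\ge d_0\sqrt{t/2}$ for every $t\ge1$.

On the event of Proposition 4.1, Jensen's inequality now gives
$$f(\bar x_{\hat t})-f_*\le\frac{C(D+d_T)I^{1/p}\log(eT)(\Lambda+\log I)}{\sqrt T}, \tag{12}$$
$$f(\bar x_t)-f_*\le\frac{Cd_T(D+d_T)\log(eT)(\Lambda+\log I)}{d_0\sqrt t}\qquad(1\le t\le T). \tag{13}$$
Write $\Psi=\Psi(T,\delta)$. On the event of Proposition 4.3, $d_T\le De^{C\Psi}$ and $I\le CJ\Psi$. Moreover $\Lambda\le\Psi$, and $\log(eT)\le C\Psi^2$ because $\Psi\ge(1+\log T)/\log(e+\log T)$. Absorbing powers of $\Psi$ into $e^{C\Psi}$ proves both high probability bounds.

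For the last claim, use (13) and Proposition 4.3 with $T=2^i$ and $\delta=i^{-2}$, for all $t\in(2^{i-1},2^i]$. Here $\Psi\le Ci/\log i$, and the Borel–Cantelli lemma applies. For large $i$, the fixed factor $(D/d_0)\log(eJ)$ is absorbed by increasing $C$. ∎

### A.3 Proof of Theorem 4.2

Keep the notation $\sigma,\sigma',\ell,R$ from the proof of Proposition 4.2. After normalization, $\mu\le1$. We first show that, on $\{\sigma<\infty\}$,
$$\mathbb P(\sigma'<\infty\mid\mathcal F_\sigma)\le\frac{4144}{\mu\sqrt{V_\sigma}}. \tag{14}$$

Let $y(x)=(\|x-x_*\|-R-D)_+$ and $y_k=y(x_k)$, so that $y_\sigma=0$. If $\sigma'<\infty$, then $\|x_{\sigma'}\|=R_{\sigma'}\ge R+2\ell$, and so $y_{\sigma'}\ge2\ell-2D\ge\ell$. Hence $\theta=\inf\{k\ge\sigma:y_k\ge\ell\}$ satisfies $\theta\le\sigma'$.

The function $y^3$ is $C^2$, and its Hessian has norm at most $6y$. Where $y>0$, its gradient is $3y^2(x-x_*)/\|x-x_*\|$. If $y_k>0$, then (4) gives $\mathbb E_kY_k\ge\mu\|x_k-x_*\|$.

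Put $\gamma_k=\mathbb E_k\|g_k\|^2\le1$. For $\sigma\le k<\theta$, Taylor's theorem yields
$$\begin{aligned}\mathbb E_k[y_{k+1}^3]-y_k^3&\le-3\mu y_k^2h_k+3\ell^2\,\mathbb E_k[h_k-\eta_k]+3(y_k+h_k)h_k^2\gamma_k\\&\le3\ell^2\,\mathbb E_k[h_k-\eta_k]+4h_k^3\gamma_k/\mu.\end{aligned}$$
The second line uses $3yh^2\gamma-3\mu y^2h\le3h^3\gamma^2/(4\mu)$.

On $[0,1]$ we have $1-(1+b)^{-1/2}\ge b/4$. Thus
$$h_k^3\|g_k\|^2=d_k^2h_kb_k\le64\ell^2(h_k-\eta_k),$$
and the expected increment is at most $259\ell^2\,\mathbb E_k[h_k-\eta_k]/\mu$. Summing with (7), for every $n\ge\sigma$,
$$\ell^3\,\mathbb P(\theta\le n\mid\mathcal F_\sigma)\le\mathbb E[y_{n\wedge\theta}^3\mid\mathcal F_\sigma]\le\frac{259\cdot16\,\ell^3}{\mu\sqrt{V_\sigma}}.$$
This proves (14).

Now take $H=1/\mu$ and $n$ as in (11). Let $j_*$ be the first $j$ with $\sigma_j<\infty$ and $V_{\sigma_j}>(10^5H/\delta)^2$. Since $\{j_*=j\}\in\mathcal F_{\sigma_j}$, (14) gives
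$$\mathbb P(j_*<\infty,\ \sigma_{j_*+1}<\infty)\le\delta/4.$$
If $\sigma_{n+2}<\infty$, then either this event or the event in (11) occurs. So $\sup_kd_k\le4^{n+2}D$ with probability at least $1-\delta/2$. Substituting into (12) completes the proof. ∎

## B Proofs of the lower bounds in Section 5

Throughout, $T$ is sufficiently large. On instance (5), $\|g_k\|$ is determined by $z_k$. Hence $\eta_k$ is $\mathcal F_k$-measurable, both for Algorithm 1 and for DoG, and $u_k$ is a martingale with increments $\pm\eta_k/2$. Lemma 4.2 now applies to $x_k-x_0$.

### B.1 Two auxiliary lemmas

**Lemma B.1.** Suppose $\eta_{k-1}\le\frac32\eta_k$ for all $k\ge1$. If $z_k<0$, then $z_k\ge-\varepsilon\eta_{k-1}$ and $0<z_{k+1}\le4\varepsilon\eta_k$. For all $k$,
$$2\varepsilon\eta_kz_k\ge z_k^2-z_{k+1}^2+\varepsilon^2\eta_k^2. \tag{15}$$

*Proof.* A negative value reached from a nonnegative one is at least $-\varepsilon\eta_{k-1}$. It thus equals $-w\varepsilon\eta_k$ with $0<w\le3/2$, and its successor is $(4-w)\varepsilon\eta_k>0$. By induction, all negative values arise in this way. For such a value, (15) reads $-2w\ge8w-15$, which holds. For $z_k\ge0$, (15) is an equality. ∎

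For Algorithm 1, let $U_k=\frac14\sum_{i<k}\eta_i^2$ and $\nu(q)=\min\{k:U_k\ge q\}$. By Lemma 4.1(d), $\nu(q)$ is a bounded stopping time.

**Lemma B.2.** For $q>0$ and $0<K\le\varepsilon^{-2}$, we have $\mathbb P\big(q/d_{\nu(q)}^2>K\big)\le C/K$.

*Proof.* Fix $\ell>1$. Let $\zeta=\inf\{k:d_k\ge\ell\}$ and $U^*=U_\zeta$, with $U^*=\infty$ if $\zeta=\infty$. We show that
$$\mathbb P(U^*\ge q)\le C\ell^2/q\qquad\text{for }0<q\le\bar q:=\ell^2/\varepsilon^2. \tag{16}$$
The lemma follows by taking $\ell^2=q/K$. Indeed, $d_{\nu(q)}<\ell$ implies $U^*\ge q$, and it is impossible when $\ell\le1$.

Put $m=\ell+\mathbb E\sqrt{U^*\wedge\bar q}$. For $\ell^2\le q\le\bar q$, let $\theta=\zeta\wedge\nu(q)$, $U=U_\theta$ and $X=U-u_\theta^2$. Then
$$U^*\wedge q\le U\le(U^*\wedge q)+\ell^2\le2q.$$
Since $Q_k\le(1+64\varepsilon^2)U_k$ and $d_\theta\le2\ell$, Lemma 4.2 gives
$$|u_\theta|\le4\ell+(1+8\varepsilon)\sqrt U\le\sqrt U+16\ell.$$
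Hence $-32\ell\sqrt U-256\ell^2\le X\le U$, and $|X|\le Cq$. Optional stopping gives $\mathbb EX=0$, so
$$\mathbb E|X|=2\,\mathbb E\max\{-X,0\}\le C\ell m.$$

Next, consider the Hermite polynomial $u_k^4-6u_k^2U_k+3U_k^2$. Its conditional expected increment is $-2(\eta_k/2)^4$, so its expectation at time $\theta$ is at least $-\ell^2q$. At that time it equals $X^2+4XU-2U^2$. Therefore
$$2q^2\,\mathbb P(U^*\ge q)\le2\,\mathbb EU^2\le\mathbb E[X^2+4XU]+\ell^2q\le Cq\ell m.$$
Thus $\mathbb P(U^*\ge q)\le C\ell m/q$. This also holds for $q<\ell^2$, because $m\ge\ell$. Integrating the tail gives
$$m\le\ell+\int_0^\infty\min\{1,C\ell m/w^2\}\,dw=\ell+2\sqrt{C\ell m}.$$
So $m\le C\ell$, which proves (16). ∎

### B.2 Proof of Theorem 5.1

*Step 1: the steps become large.* Let $\nu_i=\nu(2^i)$ and $\Upsilon_i=2^i/d_{\nu_i}^2$. If $\nu_i<\nu_{i+1}$, then $U_{\nu_{i+1}-1}-U_{\nu_i}\le2^i$. Lemma 4.1(d) therefore gives
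$$\sum_{\nu_i\le k<\nu_{i+1}}\frac1{k+2}\le4\Upsilon_i+1.$$
Similarly, the sum over $k<\nu_0$ is at most $5$. Consequently,
$$\log\frac{\nu_n+2}2\le5+n+4\sum_{i<n}\Upsilon_i. \tag{17}$$

Take $n=\lfloor c\log T/\log\log T\rfloor$. By Lemma B.2,
$$\mathbb P\Big(\max_{i<n}\Upsilon_i>\varepsilon^{-2}\Big)\le Cn\varepsilon^2=o(1),\qquad\mathbb E[\Upsilon_i\wedge\varepsilon^{-2}]\le C\log\log T.$$
For small enough $c$, Markov's inequality shows that the right side of (17) is at most $\frac14\log T$ with probability at least $0.9$. On this event, $U_t\ge2^n$ for all $t\ge\sqrt T$.

By Proposition 4.3, we also have $d_T\le T^{1/20}$ with probability at least $0.9$. We work on both events. Comparing $\hat t$ with the candidate $t=T$ gives
$$\hat t\ge\sum_{k<\hat t}(d_k/d_{\hat t})^p\ge T/d_T^2\ge\sqrt T.$$

*Step 2: no single step dominates.* Fix $t\in[\sqrt T,T]$ and $m<t$. If $m\le t/2$, Lemma 4.1(d) gives $\sum_{k<t}\eta_k^2\ge\eta_m^2\log(t/2)$. If $m>t/2$, then $V_m\ge m/(4d_T^2)$. In that case $\eta_m\le2d_T^2/\sqrt m\le1$, while $\sum_{k<t}\eta_k^2\ge2^n$. Hence
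$$32\max_{k<t}\eta_k^2\le\sum_{k<t}\eta_k^2.$$

*Step 3: the error.* Lemma B.1 applies, by Lemma 4.1(d). It gives $z_t^2\le1+16\varepsilon^2\max_{k<t}\eta_k^2$. Summing (15), with $z_0=1$ and Step 2, yields
$$\sum_{k<t}\eta_kz_k\ge\frac\varepsilon4\sum_{k<t}\eta_k^2.$$
By Cauchy–Schwarz,
$$f(\bar x_t)-f_*\ge\frac{\varepsilon^2}4\cdot\frac{\sum_{k<t}\eta_k^2}{\sum_{k<t}\eta_k}\ge\frac{\varepsilon^2}2\sqrt{\frac{U_t}t}\ge\frac{2^{n/2}}{2\sqrt T\log^2T}.$$
Decreasing $c$ absorbs the factor $2\log^2T$. ∎

### B.3 Proof of Theorem 5.2

Let $\omega_k=(\sum_{i\le k}\|g_i\|^2)^{1/2}$, $a_k=1/(2\omega_k)$ and $\beta_k=\log(r_{k+1}/r_k)$. Then
$$u_{k+1}=u_k-r_ka_k\xi_k,\qquad\frac{1-64\varepsilon^2}{k+1}\le a_k^2\le\frac1{k+1},\qquad0\le\beta_k\le2a_k.$$

*Step 1: the step size barely decays.* Put $F_k=\log r_k+u_k^2/(2r_k^2)$ and $w=u_{k+1}/r_k$. Since $|u_k|\le r_k$, we have $w^2\le1+3a_k$. Thus
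$$F_{k+1}-\log r_k=\beta_k+\tfrac12w^2e^{-2\beta_k}\ge\tfrac12w^2-3a_k\beta_k,$$
or equivalently
$$F_{k+1}-F_k\ge\tfrac12a_k^2-a_k\xi_ku_k/r_k-3a_k\beta_k.$$
Sum from $k_0=\lceil\varepsilon^{-2}\rceil$, after which $a_k\le\varepsilon$. By Kolmogorov's inequality, with probability at least $3/4$ all the martingale partial sums up to time $T$ are bounded by $2\sqrt{\log(eT)}$. On this event, for $k_0\le t\le T$,
$$(1+3\varepsilon)\log r_t+\frac12\ge\frac{1-64\varepsilon^2}2\log\frac{t+1}{k_0+1}-2\sqrt{\log(eT)}.$$
Hence $\log r_t\ge\frac12\log(t+1)-C\sqrt{\log T}$. The same bound holds for $t<k_0$, since $r_t\ge1$. As $\omega_k\le\sqrt{k+1}$, we conclude that
$$\eta_k\ge\underline\eta:=e^{-C\sqrt{\log T}}\qquad\text{for all }k\le T.$$

*Step 2: the error.* Any two squared gradient norms differ by a factor of at most $1+64\varepsilon^2$. So $\eta_{k-1}\le\frac32\eta_k$ and $\eta_{m+i}\ge\eta_m/\sqrt{2(1+i)}$.

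Fix $t\in[T^{1/3},T]$. Multiply (15) by the nondecreasing weights $\omega_k$ and sum by parts:
$$2\varepsilon\sum_{k<t}r_kz_k\ge\varepsilon^2\sum_{k<t}r_k\eta_k-\omega_{t-1}z_t^2. \tag{18}$$

We claim that $|z_t|\le C\varepsilon\eta_{t-1}$. For $z_t<0$ this follows from Lemma B.1. Otherwise, since $\varepsilon\underline\eta t>1$, there is a last $m<t$ with $z_m<0$, and
$$0\le z_t\le4\varepsilon\eta_m-\varepsilon\sum_{m<k<t}\eta_k.$$
The lower bound on $\eta_{m+i}$ forces $t-m\le C$. Then $\eta_m\le C\eta_{t-1}$, which proves the claim.

Because $\beta_k\le2/\sqrt{k+1}$, the last $\lfloor\sqrt t\rfloor$ indices $k<t$ satisfy $r_k\ge cr_t$. This gives
$$\sum_{k<t}r_k\eta_k\ge c\sqrt t\,\omega_{t-1}\eta_{t-1}^2.$$
So the last term in (18) is at most half of the preceding one. It follows that
$$f(\tilde x_t)-f_*\ge\varepsilon^2\underline\eta/4\ge e^{-C\sqrt{\log T}}.$$

Finally, $\sum_{k<T}r_k/r_T\ge c\sqrt T$, while $\sum_{k<t}r_k/r_t\le t$ for every $t$. The selected index is therefore at least $c\sqrt T\ge T^{1/3}$. ∎
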